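\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Multi-scaling of the stationary mass correlations for cluster-cluster aggregation with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large mass asymptotics of all $n$-point functions, pointwise in the masses, for instantaneously aggregating random walks on $\Z^d$ with a stationary source of monomers. This proves the predicted anomalous exponents in $d=1$, logarithmic corrections in $d=2$ and Kolmogorov--Zakharov spectrum in $d\ge3$.
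\end{abstract}

\section{Introduction and statement of the main result}\label{s1}

Diffusing clusters that stick on contact, and are fed by a steady supply of light particles, settle into a state where mass flows at a constant rate from small clusters to large ones. The model goes back to Scheidegger \cite{Sch} and Takayasu \cite{Tak}. Connaughton, Rajesh and Zaboronski \cite{CRZ1,CRZ2} studied it as an analogue of turbulence, with mass in place of energy.

Their renormalization group analysis predicts that the probability $C_n$ of finding $n$ nearby clusters with prescribed masses of order $M$ behaves as
\begin{equation}\label{pred}
C_n\approx\begin{cases}
M^{-\gamma(n)},\quad \gamma(n)=\frac{4n}{3}+\frac{n(n-1)}{6}, & d=1,\\[2pt]
M^{-3n/2}(\log M)^{\,n-n^2/2}, & d=2,\\[2pt]
M^{-3n/2}, & d\ge3.
\end{cases}
\end{equation}
Kolmogorov's self-similarity hypothesis would give $C_n\approx C_1^n$. The terms quadratic in $n$ say that it fails for $d\le2$, which is called multi-scaling. The formula for $\gamma(n)$ is the first order of an expansion in $2-d$, and was tested by simulation for $n=3,4$.

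Munasinghe, Rajesh, Tribe and Zaboronski \cite{MRTZ} proved multi-scaling for coalescing Brownian motions, which have no masses and no source. They asked for an extension to $d=2$, later obtained in \cite{LTZ}, and for a proof of multi-scaling in aggregation with a source. Here we solve the second problem. We prove (\ref{pred}) for every $n$ and $d$, as an exact asymptotic.

In our model each cluster performs a rate one simple random walk on $\Z^d$. Clusters at the same site merge at once, and their masses add. Monomers of mass one arrive at each site at rate $J>0$. Let $\eta(x)$ be the mass at $x$ in the stationary state. For distinct sites $x=(x_1,\ldots,x_n)$ put
\[
C_n(x;m)=P[\eta(x_1)=m_1,\ldots,\eta(x_n)=m_n].
\]

Let $Q_t(x)$ be the probability that no two of $n$ independent rate one walks started from $x$ meet by time $t$. The limits
\begin{equation}\label{chi}
\chi(x)=\lim_{t\to\infty}(\log t)^{\binom n2}Q_t(x)\quad(d=2),\qquad
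\chi(x)=\lim_{t\to\infty}Q_t(x)\quad(d\ge3)
\end{equation}
exist in $(0,\infty)$. For $d\ge3$ this follows from transience. For $d=2$ it is due to Cox, Merle and Perkins \cite[Prop.~1.3]{CMP}; see also \cite{LTZ}. Write $g_d$ for the probability that simple random walk never returns to its starting point. In $d=1$ we take $x_1<\dots<x_n$ and put $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\begin{Theorem}\label{main}
Fix $d,n\ge1$, $J>0$ and $x$. Let $M\to\infty$ and $m_i/M\to u_i\in(0,\infty)$ for each $i$. Then
\[
C_n(x;m)\sim\begin{cases}
\Delta(x)\,J^{n(n+1)/6}\,\Phi_n(m_1,\ldots,m_n), & d=1,\\[6pt]
\displaystyle 2^{\binom n2}\chi(x)\,(\log M)^{\,n-n^2/2}\prod_{i=1}^n\sqrt{\frac{J}{8\pi^2}}\;m_i^{-3/2}, & d=2,\\[10pt]
\displaystyle \chi(x)\prod_{i=1}^n\sqrt{\frac{J}{4\pi g_d}}\;m_i^{-3/2}, & d\ge3.
\end{cases}
\]
The function $\Phi_n$ depends only on $n$. It is continuous and strictly positive on $(0,\infty)^n$, and homogeneous of degree $-\gamma(n)$.
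\end{Theorem}

Here $\sim$ means that the ratio tends to one. The function $\Phi_n$ is the density of the areas between $n+1$ coalescing Brownian motions issued from one point, under a measure constructed in section \ref{s52}. For two neighbouring sites the theorem gives $C_2\sim\frac{J}{4\pi}(m_1m_2)^{-3/2}$ in every dimension $d\ge2$. This is the counterpart of Kolmogorov's $4/5$ law. We also obtain the exponents predicted in \cite{CRZ1} for a source of charges of both signs (Corollary \ref{charge}).

The main difficulty is that the statement is local in the masses. The mass at a site is a Poisson variable directed by the space-time volume of a voter model cluster. The Poisson noise smooths its law only on the scale $\sqrt M$, and no exact solution is available to bridge the scales from $\sqrt M$ to $M$. Our key tool, Lemma \ref{key}, is an exponential bound on the Fourier transform of this volume, valid for every initial set and in every dimension. We prove it by exploring the cluster while leaving some coin tosses unread. Extracting fair coins to prove a local limit theorem is a classical idea for independent summands \cite{DM}. Here the coins have to be chosen adaptively inside the interacting system.

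The one-point function in $d=1$ is exactly solvable \cite{Tak,Hub}, and the exponent for $n=1$ in all dimensions was derived from two-point calculations in \cite{RM}. Tail asymptotics for one basin of a related planar drainage network are proved in \cite{RSS}. For $d\ge2$, the integrated one-point tail is the one suggested by the super-Brownian limit of the voter model \cite{BCL}. Constant flux solutions of the mean field equation are studied in \cite{FLNV}, and the system without masses in $d=1$ is solved in \cite{TZ1}. We know of no earlier proof of (\ref{pred}) for $n\ge2$ in any dimension, or of its pointwise form for $n=1$ and $d\ge2$.

We borrow two methods. Negative dependence for coalescing walks appears in \cite{Arr,BK2,TZ2}, and Lemma \ref{NA} is a version for whole basins. The factorization in section \ref{s51} adapts the argument of \cite{BK1,LTZ}.

As in \cite{MRTZ,LTZ}, we treat instantaneous reactions only. The prediction in \cite{CRZ1} also covers finite reaction rates, and that case remains open. We also do not have a closed formula for $\Phi_n$ when $n\ge2$.

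\section{Proof of the main result}\label{s2}

Give each edge of $\Z^d$ a Poisson clock of rate $1/d$, running for all real times. Give each ring a fair coin, which picks one endpoint of the edge. At a ring, the masses at the two endpoints are put together at the endpoint picked. This produces the dynamics above.

For a finite set $A$, let $\xi^A_t$ be the set of sites whose contents at time $-t$ are carried into $A$ at time $0$. We call $\xi^A$ the \emph{basin} of $A$. From now on time runs backwards, and $\cF_t$ is generated by the rings and coins in $[-t,0]$. The basin is a voter model: at a ring, both endpoints take the status of the endpoint picked. Basins of disjoint sets are disjoint, and the basin of a union is the union of the basins.

At each ring on its boundary, $|\xi^A_t|$ moves by $\pm1$ with equal probabilities. It is therefore a martingale, and it reaches zero after finitely many jumps. The \emph{volume} $V^A=\int_0^\infty|\xi^A_t|\,dt$ is thus finite. We write $\xi^i$ and $V_i$ when $A=\{x_i\}$, and $V=(V_1,\ldots,V_n)$.

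Whatever the configuration in the distant past, the mass at a site is the number of monomers that arrived in its basin. So the stationary state is unique, and
\begin{equation}\label{pois}
\text{given $V$, the $\eta(x_i)$ are independent Poisson variables of means $JV_i$.}
\end{equation}

Put
\[
a_M=\begin{cases}M^{-n(n+1)/6},&d=1,\\ M^{-n/2}(\log M)^{n-n^2/2},&d=2,\\ M^{-n/2},&d\ge3.\end{cases}
\]
For an integer $k$ and $w\in\mathbf C^n$ with $\re w_i>0$, put
\[
G_M(w)=E\prod_{i=1}^n(V_i/M)^k e^{-w_iV_i/M}.
\]
Constants $c,C\in(0,\infty)$ may depend on $d,n,J,x,k$ and may change from line to line.

We need two lemmas. The first, proved in section \ref{s5}, identifies the scaling limit of the volumes.

\begin{Lemma}\label{limit}
There is a Radon measure $\nu$ on $(0,\infty)^n$ such that, for all large $k$,
\[
a_M^{-1}G_M(w)\to G(w):=\int\prod_i v_i^ke^{-w_iv_i}\,\nu(dv)
\]
locally uniformly in $\{\re w_i>0\}$. For $d\ge2$,
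\[
\nu(dv)=\begin{cases}
2^{\binom n2}\chi(x)\prod_i(8\pi^2)^{-1/2}v_i^{-3/2}\,dv_i,&d=2,\\[2pt]
\chi(x)\prod_i(4\pi g_d)^{-1/2}v_i^{-3/2}\,dv_i,&d\ge3.
\end{cases}
\]
For $d=1$, $\nu=\Delta(x)\nu_n$, where $\nu_n$ depends only on $n$ and satisfies $\nu_n(\lambda D)=\lambda^{-n(n+1)/6}\nu_n(D)$. Moreover $\liminf\nu_n(D)/|D|>0$ as a ball $D$ shrinks to any given centre in $(0,\infty)^n$.
\end{Lemma}

The second, proved in section \ref{s4}, controls all frequencies up to the lattice scale.

\begin{Lemma}\label{fourier}
For all large $k$ there is $C$ such that, for all large $M$,
\[
|G_M(w)|\le C\,a_M\,\big(\max_i|w_i|\big)^{-n-1}
\]
whenever $\re w_i\ge J$ and $|w_i|\le 2JM$ for all $i$.
\end{Lemma}

To deduce Theorem \ref{main}, fix $k$ for which both lemmas hold. Let $(m)_k=m(m-1)\cdots(m-k+1)$. By (\ref{pois}), for $|z_i|<1$,
\[
\sum_mC_n(x;m)\prod_i(m_i)_k\,z_i^{m_i-k}=(JM)^{kn}\,G_M\big(JM(1-z)\big).
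\]
Cauchy's formula, with $z_i=(1-M^{-1})e^{-\im y_i/M}$, gives
\[
\frac{M^n}{a_M}\,C_n(x;m)=\prod_i\frac{(JM)^k}{(m_i)_k}\int_{[-\pi M,\pi M]^n}\frac{G_M(JM(1-z))}{a_M}\prod_iz_i^{k-m_i}\,\frac{dy}{(2\pi)^n}.
\]
The numbers $w_i=JM(1-z_i)$ satisfy $\re w_i\ge J$ and $c(1+|y_i|)\le|w_i|\le2JM$. For fixed $y$ they converge to $J(1+\im y_i)$. The factors $z_i^{k-m_i}$ are bounded and converge to $e^{(1+\im y_i)u_i}$.

By Lemma \ref{fourier} the integrand is dominated by $C(1+|y|)^{-n-1}$. In particular $y\mapsto G(J(1+\im y))$ is integrable, so $\nu$ has a continuous density $\varphi$. Dominated convergence and Fourier inversion give
\[
\frac{M^n}{a_M}\,C_n(x;m)\to\prod_i\Big(\frac J{u_i}\Big)^k\int_{\R^n}G(J(1+\im y))\,e^{\sum_i(1+\im y_i)u_i}\frac{dy}{(2\pi)^n}=J^{-n}\varphi(u/J).
\]
For $d\ge2$ this is the theorem. For $d=1$ put $\Phi_n=\varphi/\Delta(x)$. By Lemma \ref{limit} this function is strictly positive and homogeneous of degree $-n-n(n+1)/6=-\gamma(n)$. \qed

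\medskip
The charge model of \cite{CRZ1} needs only the scaling limit.

\begin{Corollary}\label{charge}
Replace the monomers by charges $+1$ and $-1$, each arriving at rate $J/2$. If $m_i/\sqrt M\to u_i\ne0$, then
\[
C_n(x;m)\sim M^{-n/2}a_M\int\prod_i\frac{e^{-u_i^2/(2Jv_i)}}{\sqrt{2\pi Jv_i}}\,\nu(dv).
\]
In particular, for $d=1$ the homogeneity exponent is $5n/3+n(n-1)/3$.
\end{Corollary}

\begin{proof}
Let $p_t$ be the transition function of the rate one walk on $\Z$. Now $C_n(x;m)=E\prod_ip_{JV_i}(0,m_i)$. The function $v\mapsto\sqrt M\,p_{JMv}(0,m_i)$ converges locally uniformly to the Gaussian factor above. By standard tail bounds it is at most $C\min(v^k,v^{-1/2})$, for every $k$. Lemma \ref{limit} implies that $a_M^{-1}P[V/M\in\cdot\,]\to\nu$ vaguely. The bound (\ref{tight}) below controls the contribution from outside compact sets.
\end{proof}

\section{Estimates on basins}\label{s3}

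Let $\mathbf e$ be a unit lattice vector. Let $g(t)$ be the probability that walks from $0$ and $\mathbf e$ do not meet by time $t$, and put $r(t)=\int_0^tg(s)\,ds$. Classically,
\[
g(t)\sim(\pi t)^{-1/2}\ \ (d=1),\qquad g(t)\sim\pi/\log t\ \ (d=2),\qquad g(t)\to g_d\ \ (d\ge3).
\]
The survival probability $\rho(t)=P[\xi^{\{0\}}_t\neq\emptyset]$ is the density of coalescing walks started from all sites. Bramson and Griffeath \cite{BG} show that $\rho(t)$ is asymptotic to $(\pi t)^{-1/2}$, $\log t/(\pi t)$ and $1/(g_dt)$ in the three cases. Thus $\rho(t)\le C/r(t)$ for all $t>0$.

For $K>0$ define $T(K)$ and $\ell(K)$ by
\[
T\,r(T)=K,\qquad \ell=r(T).
\]
These are the typical lifetime and size of a basin of volume $K$. The function $\ell$ is regularly varying, with index $1/3$ for $d=1$ and $1/2$ for $d\ge2$. We use Potter's bounds and Karamata's theorem \cite{BGT} without further comment.

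Let $\bar Q(t)$ equal $t^{-n(n-1)/4}$, $(\log t)^{-n(n-1)/2}$ and $1$ in the three cases. Put
\[
b(t)=\bar Q(t)\,r(t)^{-n}\quad(t\ge2),\qquad\text{so that}\qquad b(T(M))\asymp a_M.
\]

\begin{Lemma}\label{NA}
Let $A_1,\ldots,A_j$ be disjoint finite sets. Let $f_1,\ldots,f_j\ge0$ be functionals of a basin that are increasing under inclusion. Then $E\prod_if_i(\xi^{A_i})\le\prod_iEf_i(\xi^{A_i})$.
\end{Lemma}

\begin{proof}
We may assume that the $f_i$ are bounded. The martingale $E[f_i(\xi^{A_i})\,|\,\cF_t]$ is a compensated sum of jumps at rings. The jump at a ring is the conditional mean of the change in $f_i$ caused by inserting that ring. It vanishes unless the ring alters the basin. Since the construction is monotone, it has the sign of the change in $|\xi^{A_i}|$.

A ring alters at most two of the disjoint basins. If it alters two, then one grows and the other shrinks. The lemma now follows from this principle.
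\begin{quote}
$(*)$ Take finitely many bounded non-negative martingales of this kind. Suppose that at most two of them jump at any ring, and that two which jump together move in opposite directions. Then their product is a supermartingale.
\end{quote}
Indeed, integration by parts writes the product as a local martingale plus a sum of non-positive cross terms.
\end{proof}

\begin{Lemma}\label{one}
Let $A$ be a finite set, and let $\langle\cdot\rangle$ denote the predictable bracket.
\begin{itemize}
\item[(a)] $E\langle|\xi^A|\rangle_t\le2|A|\,r(t)$.
\item[(b)] $E\sup_{s\le t}|\xi^A_s|^k\le2|A|^k+Cr(t)^k$ for $t\ge1$ and $k\ge2$.
\item[(c)] $P[V^A>K]\le C|A|/\ell(K)$ for $K>0$, and $P[V^{\{0\}}>K]\ge c/\ell(K)$ for $K\ge1$.
\end{itemize}
The constants do not depend on $A$.
\end{Lemma}

\begin{proof}
(a) The bracket grows at rate $1/d$ times the number of pairs $(y,\mathbf e)$ with $y\in\xi^A_t$ and $y+\mathbf e\notin\xi^A_t$. For such a pair, the walk from $y$ at time $-t$ ends in $A$ without meeting the walk from $y+\mathbf e$. By translation invariance, the sum over $y$ of the probability of this event is $|A|g(t)$. There are $2d$ choices of $\mathbf e$.

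(b) Let $S$ be the supremum. It has all moments, by comparison with a Yule process. By (a), the expected growth of the bracket between a stopping time $\tau$ and $t$, given $\cF_\tau$, is at most $2r(t)E[S\,|\,\cF_\tau]$. The Garsia--Neveu lemma \cite{DeM} then gives $\|\langle|\xi^A|\rangle_t\|_{k/2}\le kr(t)\|S\|_{k/2}$. Burkholder's inequality for martingales with bounded jumps yields, for any $\epsilon>0$,
\[
\|S\|_k\le|A|+C\big(1+\sqrt{r(t)\|S\|_k}\,\big)\le|A|+\epsilon\|S\|_k+C(\epsilon)r(t).
\]
Take $\epsilon$ small, rearrange, and raise to the power $k$.

(c) Let $T=T(K)$. Splitting according to survival until $T$ gives $P[V^A>K]\le|A|\rho(T)+|A|T/K$. This is the upper bound.

For the lower bound, the basin of $0$ reaches size $j=\lceil\ell(K)\rceil$ with probability $1/j$. By (a) and Doob's inequality, it then falls to $j/2$ within time $\epsilon T$ with probability at most $8r(\epsilon T)/j$. This is at most $1/2$ for a small fixed $\epsilon$ and all large $K$. Hence $P[V^{\{0\}}>\epsilon K/2]\ge1/(2j)$, and regular variation finishes the proof.
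\end{proof}

We turn to the $n$ basins together. Let $q_t(x,y)$ be the transition function of $n$ independent walks killed when two of them meet. It is symmetric in $x$ and $y$. The event that $y_i\in\xi^i_t$ for all $i$ says that the walks from $y$ reach $x$ without meeting. Therefore
\begin{equation}\label{dual}
P[y_i\in\xi^i_t\text{ for all }i]=q_t(x,y),\qquad E\prod_i|\xi^i_t|=Q_t(x).
\end{equation}
Let $\cA_t$ be the event that $\xi^1_t,\ldots,\xi^n_t$ are all non-empty. Lemma \ref{NA}, applied at time $t/2$, gives
\begin{equation}\label{alive}
P[\cA_t]\le E\prod_i\big(|\xi^i_{t/2}|\,\rho(t/2)\big)=Q_{t/2}(x)\,\rho(t/2)^n.
\end{equation}
Put $S_t=\sup_{s\le t}\sum_i|\xi^i_s|$.

\begin{Lemma}\label{many}
For $t\ge2$,
\begin{align}
E[S_{2t}^k;\cA_t]&\le C\,b(t)\,r(t)^k&&\text{for every }k\ge0,\label{Smom}\\
E[\min_iV_i^k;\cA_t^c]&\le C\,b(t)\,(t\,r(t))^k&&\text{for all large }k.\label{early}
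\end{align}
Consequently, for all large $k$ and $M$,
\begin{equation}\label{tight}
E\prod_i\min(V_i/M,1)^k\le Ca_M.
\end{equation}
\end{Lemma}

\begin{proof}
The case $k=0$ of (\ref{Smom}) follows from (\ref{alive}). Here we use (\ref{chi}) for $d\ge2$ and Lemma \ref{walks}(ii) of the appendix for $d=1$.

Let $\mu(t)$ be the left side of (\ref{Smom}). Lemma \ref{one}(b), applied at time $t$ to the union of the basins, gives $E[S_{2t}^k\,|\,\cF_t]\le3S_t^k+Cr(t)^k$. Hence
\[
\mu(t)\le3\mu(t/2)+Cb(t)r(t)^k\qquad(t\ge4).
\]
For large $k$ the function $br^k$ is regularly varying with index at least $2$. Since $2^2>3$, iteration gives (\ref{Smom}). Smaller $k$ follow by H\"older's inequality.

On $\cA_s\setminus\cA_{2s}$ we have $\min_iV_i\le2sS_{2s}$. By (\ref{Smom}), this event contributes at most $Cb(s)(sr(s))^k$ to (\ref{early}). For large $k$ this function of $s$ has positive index. Sum it over those $s=t/2,t/4,\ldots$ that are at least $2$. What remains lies in $\cA_4^c$ and contributes $O(1)$. This proves (\ref{early}).

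For (\ref{tight}), split according to $\cA_{T(M)}$.
\end{proof}

\section{Proof of Lemma \ref{fourier}, the Fourier bound}\label{s4}

The following estimate assumes nothing about the shapes of the initial sets.

\begin{Lemma}\label{key}
There is $c>0$ with the following property. Let $A_1,\ldots,A_n$ be disjoint finite sets and let $0<\omega\le J$. Suppose that $\re w_i\ge0$ and $|w_i|\le3\omega$ for all $i$, and that $|w_1|\ge\omega$. Then
\[
\Big|E\exp\Big(-\sum_iw_iV^{A_i}\Big)\Big|\le\exp\big(-c\,|A_1|/\ell(1/\omega)\big).
\]
\end{Lemma}

\begin{proof}
Put $w_0=0$. The numbers $|w_j|$ cut $[0,\omega]$ into at most $n$ intervals, one of which has length at least $\omega/n$. Let $I$ be the set of indices $i$ for which $|w_i|$ lies at or above the top of that interval. Then $1\in I$, $0\notin I$, and
\begin{equation}\label{gap}
\omega/n\le|w_i-w_j|\le6\omega\qquad(i\in I,\ j\notin I).
\end{equation}

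\emph{Step 1: choice of scales.} Put $K=1/(6\omega)$ and $H=\lceil\ell(K)\rceil+3$, so that $H\le C\ell(1/\omega)$. For the basin $\xi$ of two neighbouring sites, with volume $V^*$, consider the increasing events
\[
E_2=\{V^*>K\}\cup\{\sup_t|\xi_t|\ge H\},\qquad E_1=E_2\cup\{V^*>\epsilon K\}.
\]
Let $p_2$ and $p_1$ be their probabilities. We claim that $\epsilon\in(0,1)$ can be fixed so that, for all $\omega\le J$,
\begin{equation}\label{p12}
p_1-p_2\ge c/H,\qquad p_1\le C/H.
\end{equation}
By Lemma \ref{one}(c) and the martingale property, $p_2\le C/H$. For large $K$ the same lemma gives $c/\ell(\epsilon K)\le p_1\le C/\ell(\epsilon K)$, with constants independent of $\epsilon$. So a small $\epsilon$ works for all large $K$. For $K$ in a compact range, $p_1-p_2$ is bounded below, because the two sites may die in turn with total volume in $(\epsilon K,K]$.

\emph{Step 2: an exploration that hides some coins.} Each site carries a mark, which is either a \emph{colour} in $\{0,\ldots,n\}$ or a \emph{label} $h\in\{1,2,\ldots\}$. Initially $A_i$ has colour $i$ and all other sites have colour $0$. The marks evolve as follows.
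\begin{enumerate}
\item Suppose an edge rings whose endpoints have colours $i\in I$ and $j\notin I$. We do not read the coin. We call the ring \emph{hidden}, give both endpoints a new label $h$, and record $(i_h,j_h)=(i,j)$.
\item At any other ring we read the coin. Both endpoints take the mark of the endpoint picked.
\item If the number of sites labelled $h$ reaches $H$, we read the coin of ring $h$. These sites then get colour $i_h$ or $j_h$, according to that coin.
\end{enumerate}
By induction over the rings, for $i\ge1$ a site belongs to $\xi^{A_i}_t$ exactly when it has colour $i$, or has a label whose coin picks $i$. Each hidden ring is a jump of the basin of $\bigcup_{i\in I}A_i$. So the number $R$ of hidden rings is finite.

Let $\xi^{[h]}$ be the basin of the two endpoints of ring $h$, issued from the time of that ring, and let $V^{[h]}$ be its volume. A ring that touches a labelled site is never hidden. Hence, until rule 3 applies to $h$, the set of sites labelled $h$ is exactly $\xi^{[h]}$.

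Let $\mathcal G$ be generated by the clocks and by the coins that are read at some time. Changing coins that are never read does not change the exploration. So, given $\mathcal G$, those coins are independent and fair. We have
\[
\sum_iw_iV^{A_i}=W+\sum_{h\text{ never read}}w_{c(h)}V^{[h]},
\]
where $c(h)\in\{i_h,j_h\}$ is the colour picked by coin $h$. The variable $W$ and the volumes in the last sum are $\mathcal G$-measurable, and $\re W\ge0$. The conditional expectation of $\exp(-\sum_iw_iV^{A_i})$ given $\mathcal G$ therefore has modulus at most
\[
\prod_{h\text{ never read}}\tfrac12\big|e^{-w_{i_h}V^{[h]}}+e^{-w_{j_h}V^{[h]}}\big|.
\]
Each factor is at most one.

Let $N_1$ and $N_2$ count the hidden rings whose basins satisfy $E_1$ and $E_2$, and put $N=N_1-N_2$. If $\xi^{[h]}$ satisfies $E_1\setminus E_2$, then coin $h$ is never read. Also, by (\ref{gap}), $|w_{i_h}-w_{j_h}|V^{[h]}\in[\epsilon/(6n),1]$. On the compact set $\{\re z\ge0,\ \epsilon/(6n)\le|z|\le1\}$ we have $\frac12|1+e^{-z}|\le1-c_0$ for some $c_0\in(0,1)$. Hence
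\begin{equation}\label{coins}
\Big|E\exp\Big(-\sum_iw_iV^{A_i}\Big)\Big|\le E(1-c_0)^N.
\end{equation}

\emph{Step 3: many rings are hidden.} We show that
\begin{equation}\label{R}
Ee^{-3\kappa R}\le e^{-\kappa|A_1|}\qquad\text{for }0<\kappa\le1/(4H).
\end{equation}
At time $t$, let $Z_t$ count the sites with a colour in $I$, let $R_t$ count the hidden rings so far, and let $u_h(t)$ count the sites labelled $h$. Define
\[
\psi(u)=1+4\kappa^2u(H-u),\qquad \Psi_t=e^{-\kappa Z_t-3\kappa R_t}\prod_h\psi(u_h(t)).
\]
Then $\psi(0)=\psi(H)=1$ and $1\le\psi\le2$ on $[0,H]$. For $0<u<H$,
\[
\tfrac12\big(\psi(u+1)+\psi(u-1)\big)=\psi(u)-4\kappa^2,\qquad\tfrac12\big|\psi(u+1)-\psi(u-1)\big|\le\kappa.
\]
We check that no transition increases $\Psi$ on average over its coin.
\begin{itemize}
\item A hidden ring multiplies $\Psi$ by $e^{\kappa-3\kappa}\psi(2)\le e^{-2\kappa}(1+2\kappa)\le1$.
\item A ring between a label and a colour outside $I$ replaces $\psi(u)$ by $\psi(u)-4\kappa^2$ on average.
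\item A ring between a label and a colour in $I$ replaces $\psi(u)$ by $e^{\pm\kappa}\psi(u\pm1)$. The average is at most
\[
(\psi(u)-4\kappa^2)\cosh\kappa+\kappa\sinh\kappa\le(\psi(u)-4\kappa^2)(1+\kappa^2)+2\kappa^2\le\psi(u).
\]
\item A ring between two different labels replaces $\psi(u)\psi(u')$ by $\psi(u\pm1)\psi(u'\mp1)$. The average is at most
\[
(\psi(u)-4\kappa^2)(\psi(u')-4\kappa^2)+\kappa^2\le\psi(u)\psi(u').
\]
\item Rule 3 replaces $\psi(H)$ by $\psi(0)$ and cannot decrease $Z$.
\end{itemize}
Other rings leave $\Psi$ unchanged. So $\Psi$ is a non-negative supermartingale, with $\Psi_0\le e^{-\kappa|A_1|}$. Eventually $Z_t=0$ and no labels remain, so $\Psi_\infty=e^{-3\kappa R}$. This proves (\ref{R}).

\emph{Step 4: enough hidden rings are useful.} For $a\in(0,1]$, let $f$ be either $e^{-a\I(E_1)}$ or $e^{a\I(E_2)}$. Each is a monotone functional of a basin.

For each $h$, consider the process that equals $1$ until ring $h$ occurs and equals $E[f(\xi^{[h]})\,|\,\cF_t]/Ef$ afterwards. It is a bounded martingale, by the strong Markov property and lattice symmetry. It is constant once $|\xi^{[h]}|$ has reached $H$, because $E_1$ and $E_2$ have then both occurred. Until that time $\xi^{[h]}$ is the set labelled $h$, and different labels occupy disjoint sets.

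Principle $(*)$ therefore applies to any finite number of these martingales. Fatou's lemma gives $E\prod_{h\le R}\big(f(\xi^{[h]})/Ef\big)\le1$. Using $1+s\le e^s$ to bound $Ef$, we obtain
\[
E\,e^{-aN_1+(1-e^{-a})p_1R}\le1,\qquad E\,e^{aN_2-(e^a-1)p_2R}\le1.
\]
Now
\[
(1-e^{-a})p_1-(e^a-1)p_2\ge a(p_1-p_2)-2a^2p_1.
\]
By (\ref{p12}) we can fix $a$ so small that the right side is at least $6\kappa$, with $\kappa=c/H\le1/(4H)$. We also require $e^{-a/4}\ge1-c_0$.

The Cauchy--Schwarz inequality gives $Ee^{-aN/2+3\kappa R}\le1$. A second application, together with (\ref{R}), gives
\[
Ee^{-aN/4}\le\big(Ee^{-aN/2+3\kappa R}\big)^{1/2}\big(Ee^{-3\kappa R}\big)^{1/2}\le e^{-\kappa|A_1|/2}.
\]
The lemma follows from (\ref{coins}).
\end{proof}

We now prove Lemma \ref{fourier}. After relabelling, write $|w_1|=\max_i|w_i|=J\Lambda$, where $1\le\Lambda\le2M$. Put $K=M/\sqrt\Lambda$ and $s=T(K)$. Then
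\[
P[\cA_s]\le Cb(s)\le Ca_M\Lambda^\beta,
\]
where $\beta$ depends only on $n$ and $d$. Let $\sigma$ be the first time $t\ge s$ at which $|\xi^1_t|\ge\ell(K)$. The variable whose expectation is $G_M(w)$ has modulus at most $C(\min_iV_i/M)^k$. We split the expectation into three parts.

\emph{The event $\cA_s^c$.} By (\ref{early}), it contributes at most $Cb(s)(K/M)^k$.

\emph{The event $\cA_s\cap\{\sigma=\infty\}$.} Here $V_1\le sS_s+U$, where $U=\int_s^\sigma|\xi^1_t|\,dt$. By Lemma \ref{one}(c) there is a constant $D$ such that $P[V^A>DK]\le1/2$ whenever $|A|<\ell(K)$. Apply the strong Markov property each time the integral defining $U$ has grown by $DK$. This gives $P[U>jDK\,|\,\cF_s]\le2^{-j}$. With (\ref{Smom}), the contribution is again at most $Cb(s)(K/M)^k$.

\emph{The event $\mathcal B=\cA_s\cap\{\sigma<\infty\}$.} Consider the analytic function
\[
\mathcal E(w')=E\big[e^{-\sum_iw_i'V_i/M};\mathcal B\big]
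\]
on the polydisc $|w'_i-w_i|\le J/2$. There, the numbers $w_i'/M$ satisfy the hypotheses of Lemma \ref{key} with $\omega=J\Lambda/(2M)$. Applying that lemma at time $\sigma$, we get
\[
|\mathcal E(w')|\le P[\cA_s]\exp\big(-c\,\ell(K)/\ell(1/\omega)\big)\le Cb(s)\,e^{-c\Lambda^{1/8}}.
\]
The last step uses $K\omega=J\sqrt\Lambda/2$ and the fact that $\ell$ has index at least $1/3$. The contribution of $\mathcal B$ to $G_M(w)$ is $\pm\partial_1^k\cdots\partial_n^k\mathcal E(w)$. By Cauchy's estimate it obeys the same bound.

Altogether,
\[
|G_M(w)|\le Ca_M\Lambda^\beta\big(\Lambda^{-k/2}+e^{-c\Lambda^{1/8}}\big).
\]
Any large $k\ge2(\beta+n+1)$ now gives the lemma. \qed

\section{Proof of Lemma \ref{limit}, the scaling limit}\label{s5}

Write $V_i(s)=\int_0^s|\xi^i_t|\,dt$.

\subsection{Dimensions two and higher}\label{s51}

Put
\[
\lambda(w)=E\big[1-e^{-wV^{\{0\}}}\big],\qquad F_M(w)=E\prod_i\big(1-e^{-w_iV_i/M}\big).
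\]
Fix real $w_i>0$. Write $T=T(M)$, $\ell=\ell(M)$ and $\lambda_i=\lambda(w_i/M)$. Lemma \ref{one}(c) implies $\lambda_i\asymp1/\ell$. We first show that
\begin{equation}\label{factor}
F_M(w)\sim Q_T(x)\prod_i\lambda_i.
\end{equation}

Let $s=\epsilon T$ with $\epsilon\in(0,1)$ fixed. Since $Q_t=Q_t(x)$ is slowly varying, $Q_{s/2}\sim Q_s\sim Q_T$ and $\int_0^sQ_t\,dt\sim sQ_T$. Let $\tilde V^y$ be the volume of the basin of $y$ issued from time $s$. These volumes are independent of $\cF_s$, and $V_i=V_i(s)+\sum_{y\in\xi^i_s}\tilde V^y$. Define $\phi_i(y)=1-e^{-w_i\tilde V^y/M}$ and
\[
X_i=\sum_{y\in\xi^i_s}\phi_i(y),\qquad X_i'=\sum_{y\ne y'\in\xi^i_s}\phi_i(y)\phi_i(y'),\qquad L_i=1-\prod_{y\in\xi^i_s}(1-\phi_i(y)).
\]
Then $X_i-X'_i\le L_i\le X_i$, and $L_i\le1-e^{-w_iV_i/M}\le X_i+w_iV_i(s)/M$.

\emph{Upper bound.} Lemma \ref{NA}, applied at time $s$, gives
\[
F_M(w)\le E\prod_i\big(\lambda_i|\xi^i_s|+w_iV_i(s)/M\big).
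\]
Expand the product. By (\ref{dual}), the leading term is $Q_s\prod_i\lambda_i$. By Lemma \ref{NA} and (\ref{dual}), $E\prod_i|\xi^i_{t_i}|\le Q_{\min_it_i}$. Since $s/M=\epsilon/\ell$, a term with $j\ge1$ factors $V_i(s)$ is at most
\[
C\ell^{-(n-j)}M^{-j}s^{j-1}\int_0^sQ_t\,dt\le C\epsilon\,\ell^{-n}Q_T
\]
for large $M$. Here and below $C$ may depend on $w$ but not on $\epsilon$.

\emph{Lower bound.} We have
\[
\prod_iL_i\ge\prod_iX_i-\sum_jX'_j\prod_{i\ne j}X_i.
\]
By Lemma \ref{NA} and (\ref{Smom}), for large $M$ the last sum has mean at most
\[
C\ell^{-n-1}E[S_s^{n+1};\cA_s]\le C\ell^{-n-1}\bar Q(s)\,r(s)\le C\epsilon\,\ell^{-n}Q_T.
\]
For distinct $y_1,\ldots,y_n$, put $\delta(y)=\prod_i\lambda_i-E\prod_i\phi_i(y_i)$. This is non-negative by Lemma \ref{NA}. By (\ref{dual}),
\[
E\prod_iX_i=Q_s\prod_i\lambda_i-\sum_yq_s(x,y)\delta(y).
\]
Let $p_t$ be the transition function of one walk, and put $p(z,y)=\prod_ip_{s/2}(z_i,y_i)$. Ignoring collisions after time $s/2$ gives
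\[
\sum_yq_s(x,y)\delta(y)\le Q_{s/2}\,\sup_z\sum_{y\text{ distinct}}p(z,y)\delta(y).
\]
We claim that the supremum is $o(\ell^{-n})$. With $Y_i=\sum_yp_{s/2}(z_i,y)\phi_i(y)$, the inner sum is at most
\[
\prod_i\lambda_i-E\prod_iY_i+\sum_{y\text{ not distinct}}p(z,y)\,E\prod_i\phi_i(y_i).
\]
We use $p_{s/2}\le Cs^{-d/2}$ and $\ell s^{-d/2}\to0$. The latter holds also for $d=2$, because $r(T)/T\to0$ there.

By Lemma \ref{NA}, the tuples $y$ with exactly $j<n$ different entries contribute at most $C\ell^{-j}s^{-d(n-j)/2}=o(\ell^{-n})$. The same lemma gives $\operatorname{Var}Y_i\le Cs^{-d/2}\lambda_i=o(\lambda_i^2)$, while $EY_i=\lambda_i$. So $Y_i/\lambda_i\to1$ in probability, uniformly in $z$. As $Y_i\ge0$, it follows that $E\prod_iY_i\ge(1-o(1))\prod_i\lambda_i$. This proves the claim. Letting $M\to\infty$ and then $\epsilon\to0$ proves (\ref{factor}).

\emph{The constant.} The basin of $0$ dies at rate one, and becomes a pair of neighbours at rate one. Conditioning on its first jump gives
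\[
(2+w)\,Ee^{-wV^{\{0\}}}=1+Ee^{-wV^{\{0,\mathbf e\}}}.
\]
This rearranges to the exact flux relation
\[
w\,(1-\lambda(w))=E\big[(1-e^{-wV^{\{0\}}})(1-e^{-wV^{\{\mathbf e\}}})\big].
\]
Replace $w$ by $w/M$ and apply (\ref{factor}) with $n=2$. This gives $\lambda(w/M)^2\sim w/(Mg(T))$. Hence, for every $n$,
\[
F_M(w)\sim Q_T(x)\,(Mg(T))^{-n/2}\prod_i\sqrt{w_i}.
\]
For $d=2$ we have $\log T\sim\frac12\log M$. Also $\sqrt w=\int_0^\infty(1-e^{-wv})(4\pi)^{-1/2}v^{-3/2}\,dv$. Therefore
\[
a_M^{-1}F_M(w)\to\int\prod_i(1-e^{-w_iv_i})\,\nu(dv),
\]
with $\nu$ as stated in the lemma.

For $\re w>0$ we have $|1-e^{-wv}|\le4(1-e^{-|w|v})$. So $a_M^{-1}F_M$ is locally bounded on $\{\re w_i>0\}$. By Vitali's theorem it converges there locally uniformly, together with all its derivatives. Differentiating $k$ times in each variable proves Lemma \ref{limit} for $d\ge2$.

\subsection{Dimension one}\label{s52}

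Each basin is now an interval. Its two endpoints lie in $\Z+\frac12$, and all the endpoints move as coalescing rate one simple random walks. Put $\alpha=n(n+1)/4$ and $L=M^{2/3}$, so that $a_M=L^{-\alpha}$. We use Lemma \ref{walks} of the appendix throughout.

\emph{Step 1: reduction to $n+1$ walks.} Let $\cN_t\subset\cA_t$ be the event that consecutive basins share an endpoint at time $t$. On $\cN_t$ there are exactly $n+1$ endpoints, which we list in increasing order as a vector $Z_t$. Define
\[
D_t=\sum_{y\in\xi^1_t\times\dots\times\xi^n_t}\Delta(y).
\]
By (\ref{dual}) and Lemma \ref{walks}, we have $ED_t=\Delta(x)$, and $D_t=\Delta(Z_t)/n!$ on $\cN_t$. The same lemma and a union bound over $y$ give
\begin{equation}\label{Dbound}
P[\cA_{t+s}\,|\,\cF_t]\le CD_t\,s^{-\alpha}.
\end{equation}
On $\cA_t\setminus\cN_t$, some $n+2$ of the endpoint walks have not met. This has probability at most $Ct^{-\alpha-(n+1)/2}$. Also $D_t$ is at most the distance between the outermost endpoints raised to the power $2\alpha$. So $\|D_t\|_p\le C(p)t^\alpha$ for all $p<\infty$ and $t\ge1$. H\"older's inequality with a large $p$ gives
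\begin{equation}\label{reduce}
E[D_t;\cN_t^c]\to0,\qquad E[\Delta(Z_t);\cN_t]\to n!\,\Delta(x)\qquad(t\to\infty).
\end{equation}

\emph{Step 2: removing early times.} Let $f$ be a Lipschitz function with compact support in $(0,\infty)^n$. Put $s=\epsilon L$ and $V_i'=V_i-V_i(s)$. We claim that, for large $M$,
\begin{equation}\label{cut}
\big|Ef(V/M)-E[f(V'/M);\cA_{2s}]\big|\le C\epsilon\,a_M,
\end{equation}
where $C$ may depend on $f$ but not on $\epsilon\in(0,1)$.

Take $k$ large. By (\ref{early}), $E[|f(V/M)|;\cA_{2s}^c]\le C\epsilon^{3k/2-\alpha}a_M$. By (\ref{Smom}), $P[\cA_s,\ sS_s>\epsilon M]\le C\epsilon^{k/2-\alpha}a_M$. When $sS_s\le\epsilon M$, we have
\[
|f(V/M)-f(V'/M)|\le C\epsilon\,\I(\min_iV_i\ge cM).
\]
By (\ref{tight}) the right side has mean at most $C\epsilon a_M$. This proves (\ref{cut}).

\emph{Step 3: convergence.} For $y_0<\dots<y_n$, let $\mathbf P_y$ be the law of coalescing Brownian motions started from $y$. Let $\zeta$ be their first collision time, and let $\cV=(\cV_1,\ldots,\cV_n)$ be the total areas between consecutive paths. Let $(Y_t)$ be Dyson's Brownian motion with $n+1$ particles, started from the origin. This is the $\Delta$-transform of Brownian motion killed at collisions, and $Y_t$ has density proportional to $\Delta(y)^2e^{-|y|^2/2t}$. Define
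\[
\nu^\epsilon(f)=n!\,E\Big[\frac{\Gamma(Y_\epsilon)}{\Delta(Y_\epsilon)}\Big],\qquad\Gamma(y)=\mathbf E_y[f(\cV);\zeta>\epsilon].
\]
Let $\Gamma_M(y)$ be the lattice analogue of $\Gamma$. That is, start adjacent basins with endpoints $y$, and take the expectation of $f(\text{volumes}/M)$ on the event of no collision by time $s$.

Suppose that $y/\sqrt L$ converges to a point $\hat y$ with distinct coordinates. By Donsker's theorem the endpoint walks converge jointly with their collision times, so $\Gamma_M(y)\to\Gamma(\hat y)$. By Lemma \ref{walks}(ii), $|\Gamma_M(y)|\le C\epsilon^{-\alpha}\Delta(y/\sqrt L)$ for all $y$.

Fix $t$. On $\cN_t$, with $z=Z_t$ and $M$ large,
\[
L^\alpha E[f(V'/M);\cA_{2s}\,|\,\cF_t]=\Delta(z)\sum_y\frac{q_{s-t}(z,y)\Delta(y)}{\Delta(z)}\cdot\frac{\Gamma_M(y)}{\Delta(y/\sqrt L)}.
\]
By Lemma \ref{walks}(iii), the right side converges to $\Delta(z)\nu^\epsilon(f)/n!$. It is bounded by $C\epsilon^{-\alpha}\Delta(z)$, which is integrable. By (\ref{Dbound}), the event $\cN_t^c$ contributes at most $C\epsilon^{-\alpha}E[D_t;\cN_t^c]$ to $L^\alpha E[f(V'/M);\cA_{2s}]$.

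Let $M\to\infty$ and then $t\to\infty$. Using (\ref{reduce}) and (\ref{cut}), we get
\[
\limsup_{M\to\infty}\big|a_M^{-1}Ef(V/M)-\Delta(x)\nu^\epsilon(f)\big|\le C\epsilon.
\]
It follows that $\nu_n(f)=\lim_{\epsilon\to0}\nu^\epsilon(f)$ exists. It defines a Radon measure depending only on $n$, and $a_M^{-1}P[V/M\in\cdot\,]\to\Delta(x)\nu_n$ vaguely. Replacing $M$ by $\lambda M$ gives the homogeneity.

Let $k_0$ be an exponent for which (\ref{tight}) holds. For $k>k_0$, the function $\prod_iv_i^ke^{-w_iv_i}/\min(v_i,1)^{k_0}$ is uniformly small outside compact subsets of $(0,\infty)^n$, locally uniformly in $w$. So vague convergence implies the stated convergence of $G_M$.

\emph{Step 4: positivity.} We first show, for every $y$ and every $u'\in(0,\infty)^n$, that
\begin{equation}\label{lowerdens}
\liminf\mathbf P_y[\cV\in D]/|D|>0\qquad\text{as the ball $D$ shrinks to $u'$.}
\end{equation}
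Build the system from independent Brownian motions $B^0,\ldots,B^n$. With positive probability $B^0$ sweeps quickly past all the others, so $\mathbf P_y[\cV_i<u_i'/2\text{ for all }i]>0$.

Choose a small $\tau>0$, a smooth function $\theta\ge0$ supported in $(0,\tau)$ with integral one, and then a large constant $\Theta$. We may arrange that the event
\[
\Omega=\Big\{\zeta>\tau,\quad\cV_i<u_i'/2\text{ for all }i,\quad\Big|\int\theta'\,dB^j\Big|\le\Theta\text{ for all }j\Big\}
\]
has positive probability.

For $v$ in the box $\Pi=\prod_i[0,2u_i']$, add $(v_1+\dots+v_j)\theta(t)$ to $B^j_t$. On $\Omega$ this only widens the gaps before time $\tau$, and it changes $\cV$ to $\cV+v$. The Cameron--Martin density of the shift is bounded below on $\Omega$, uniformly in $v\in\Pi$. Hence
\[
\mathbf P_y[\cV\in D]\ge c\,\mathbf P_y[\Omega,\ \cV+v\in D].
\]
For a small ball $D$ about $u'$, we have $D-\cV\subset\Pi$ on $\Omega$. Averaging over $v\in\Pi$ proves (\ref{lowerdens}).

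Now let $f\ge0$ and $t\ge2\epsilon$. In the definition of $\nu^\epsilon(f)$, restrict to the smaller event $\zeta>t-\epsilon$, and use the definition of the $\Delta$-transform. Letting $\epsilon\to0$, Fatou's lemma gives
\[
\nu_n(f)\ge n!\,E\big[\Delta(Y_t)^{-1}\,\mathbf E_{Y_t}f(U_t+\cV)\big].
\]
Here $U_t$ is the vector of areas between consecutive coordinates of $Y$ up to time $t$, held fixed under $\mathbf E_{Y_t}$.

Given $u\in(0,\infty)^n$, for small $t$ we have $u-U_t\in(0,\infty)^n$ with positive probability. By (\ref{lowerdens}) and Fatou's lemma, $\nu_n$ has positive lower density at $u$. This completes the proof of Lemma \ref{limit}. \qed

\appendix
\section{Non-colliding walks on the line}

These facts are standard in substance; compare \cite{MRTZ,EK}. We include proofs for continuous time walks. Coordinates are listed in increasing order and lie in $\Z$ or in $\Z+\frac12$.

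\begin{Lemma}\label{walks}
\begin{itemize}
\item[(i)] For half-integers $z_0<\dots<z_n$, the sum of $\Delta(y)$ over integers with $z_{i-1}<y_i<z_i$ equals $\Delta(z)/n!$.
\item[(ii)] For $N$ walks, $Q_t(z)\le C\Delta(z)t^{-N(N-1)/4}$. Also $P[\cA_t]\le C\Delta(x)t^{-n(n+1)/4}$. The constants do not depend on $t>0$ or on the starting points.
\item[(iii)] For each $z$, the function $y\mapsto q_t(z,y)\Delta(y)/\Delta(z)$ is a probability law. Under this law, as $t\to\infty$, $y/\sqrt t$ converges in distribution to the law with density proportional to $\Delta(y)^2e^{-|y|^2/2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $P_0=1$. For $j\ge1$, let $P_j$ be a polynomial with $P_j(y+\frac12)-P_j(y-\frac12)=y^{j-1}$. It has degree $j$ and leading coefficient $1/j$. Summing $\Delta(y)=\det[y_i^{j-1}]$ row by row gives
\[
\det[P_j(z_i)-P_j(z_{i-1})]_{i,j=1}^n=\det[P_j(z_i)]_{i,j=0}^n=\Delta(z)/n!.
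\]

(ii) The first bound is trivial for $N=1$. By (\ref{alive}), the first bound for $N=n$ implies the second bound. Next, $n+1$ walks from $z$ avoid each other exactly when the basins of the $n$ intervals between them all survive. This requires $\cA_t$ to hold for some $x$ with $z_{i-1}<x_i<z_i$. Summing over $x$ and using (i) gives the first bound for $N=n+1$.

(iii) The Karlin--McGregor formula \cite{KM} states that $q_t(z,y)=\det[p_t(z_i,y_j)]$. By the Cauchy--Binet identity,
\[
\sum_yq_t(z,y)\Delta(y)=\det\Big[\sum_yp_t(z_i,y)\,y^{j-1}\Big]=\Delta(z).
\]
The last equality holds because the $j$th column is a monic polynomial in $z_i$ of degree $j-1$.

For $N$ walks, Fourier inversion gives
\[
t^{N/2}q_t(z,y)=\int_{[-\pi\sqrt t,\pi\sqrt t]^N}\det\big[e^{-\im\kappa_jz_i/\sqrt t}\big]\prod_je^{\im\kappa_jy_j/\sqrt t-t(1-\cos(\kappa_j/\sqrt t))}\,\frac{d\kappa}{(2\pi)^N}.
\]
Multiply the determinant by $t^{N(N-1)/4}$. By divided differences, the result is bounded by $C(z)|\Delta(\kappa)|$ and converges to $\Delta(z)\det[(-\im\kappa_j)^l/l!]_{0\le l<N}$. The Fourier transform turns these powers into Hermite polynomials. Thus, when $y/\sqrt t\to\hat y$,
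\[
t^{N/2}\,\frac{q_t(z,y)\Delta(y)}{\Delta(z)}\to\frac{\Delta(\hat y)^2e^{-|\hat y|^2/2}}{(2\pi)^{N/2}\prod_{l<N}l!}.
\]
The limit is the probability density of the ordered GUE eigenvalues. Scheff\'e's lemma completes the proof.
\end{proof}

\end{document}
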